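# An elementary proof that indecomposable Yang–Baxter solutions of prime order are affine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof, Guralnick and Soloviev proved that every indecomposable nondegenerate set-theoretical solution of the Yang–Baxter equation with a prime number of elements is affine. Their proof uses the classification of finite simple groups, which can be replaced by a theorem of Kazarin. We give a short, self-contained proof that uses neither. Its deepest ingredients are Sylow's theorems and the irreducibility of the cyclotomic polynomials.

## 1. Introduction

A *solution* is a finite set $X$ with a bijection
$$S:X^2\to X^2,\qquad S(x,y)=(\lambda_x(y),\rho_y(x)),$$
such that all the maps $\lambda_x,\rho_y$ are permutations of $X$ and $S_1S_2S_1=S_2S_1S_2$ on $X^3$. Here $S_1=S\times\mathrm{id}$ and $S_2=\mathrm{id}\times S$. A solution is *indecomposable* if there is no partition of $X$ into nonempty sets $X_1,X_2$ with $S(X_i^2)\subseteq X_i^2$ for $i=1,2$.

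**Theorem** (Etingof–Guralnick–Soloviev [EGS]). *Every indecomposable solution with a prime number $p$ of elements is affine. More precisely, $X$ can be identified with $\mathbb F_p$ so that $S(x,y)$ is one of the following:*

1. $\big(q_1^{-1}y+(1-q_2q_1^{-1})x+h,\ \ q_2x-q_1h\big)$;
2. $\big(q_1^{-1}y+h,\ \ q_2x+(1-q_2q_1^{-1})y-q_2h\big)$;
3. $(y+h_1,\ x+h_2)$.

*Here $q_1\ne q_2$ lie in $\mathbb F_p^*$, the constants $h,h_1,h_2$ lie in $\mathbb F_p$, and $(h_1,h_2)\neq(0,0)$.*

(In the arXiv version of [EGS], the third family is misprinted with $x$ and $y$ interchanged.)

### Previous proofs

The proof in [EGS] has three main inputs:

- **(a)** The theory of structure groups and bijective 1-cocycles [ESS, LYZ, So].
- **(b)** The involutive case $S^2=\mathrm{id}$, proved by Etingof, Schedler and Soloviev [ESS].
- **(c)** The fact that a finite centreless group generated by a conjugacy class of prime size $p$ embeds in the affine group of $\mathbb F_p$.

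The main difficulty is (c). The authors of [EGS] say that they did not find an elementary proof of it, and they use the classification of finite simple groups.

The simplest earlier route that I know replaces the classification by Kazarin's theorem [K]: a conjugacy class of prime power size generates a solvable subgroup. That theorem extends Burnside's $p^a$-lemma by means of modular character theory. Hulpke, Stanovský and Vojtěchovský [HSV] use it to give short proofs that connected quandles of prime order are affine, which is the case of the Theorem corresponding to (c). For general solutions, this route still needs (a) and (b). Later work extends (b) to primitive involutive solutions [CJO] and describes simple solutions through skew braces [CJKV].

### What is new

The statement of the Theorem is not new. The contribution is a proof with two simplifications.

- Section 2 proves (c) by one trace computation, one count and one application of Sylow's theorem. It uses no results on simple or solvable groups, no theorems of ordinary or modular character theory, and not Burnside's theorem on groups of prime degree. To my knowledge, no such proof was previously available. Unlike [K], it treats only classes of prime size, which is all that the Theorem needs.
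- Sections 3 and 4 replace (a) and (b) by two conjugation rules for $p$ explicit permutations of a finite group. The involutive case and the explicit list are proved along the way.

No result of the cited papers is assumed. The sources of the ideas are credited at the end.

### Conventions

Maps are composed from right to left. Suppose that $|X|=p$ is prime and $G\le\operatorname{Sym}(X)$ is transitive. Then $|G|=pm$, where $m$ is the order of a point stabiliser and $p\nmid m$. So $G$ contains a $p$-cycle $t$, and we identify $X$ with $\mathbb F_p$ so that $t(x)=x+1$. We use two standard facts.

**(P1)** A permutation that commutes with $t$ is a power of $t$, and one that normalises $\langle t\rangle$ is an affine map. Indeed, $gtg^{-1}=t^a$ says that $g(x+1)=g(x)+a$.

**(P2)** The classes of a $G$-invariant equivalence relation on $X$ have equal size, which is therefore $1$ or $p$. In particular, a nontrivial normal subgroup of $G$ is transitive, and so has order divisible by $p$.

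## 2. The group-theoretic step

**Proposition.** *Let $G\le\operatorname{Sym}(X)$ be transitive, with $|X|=p$ prime. Suppose that $G$ contains pairwise distinct elements $\sigma_x$ $(x\in X)$ such that*
$$g\sigma_xg^{-1}=\sigma_{g(x)}\qquad(g\in G,\ x\in X).\tag{1}$$
*Then $\sigma_x(x)=x$ for all $x$, and $\langle t\rangle$ is normal in $G$. In particular, $G$ consists of affine maps of $\mathbb F_p$.*

Statement (c) is the case where $X$ is the conjugacy class, $G$ acts on it by conjugation, and $\sigma_x=x$.

*Proof.* Taking $g=\sigma_x$ in (1) gives $\sigma_x(x)=x$.

**Step 1. If $x\ne y$, then $\sigma_x(z)\ne\sigma_y(z)$ for all $z$. Equivalently, $\sigma_x\sigma_y^{-1}$ has no fixed point.**

For $d\in\mathbb F_p$, let $a_d$ be the number of $x$ with $\sigma_x(z)=z+d$. By (1) with $g=t$, this number does not depend on $z$. We must show that every $a_d$ equals $1$.

Regard the elements of $G$ as permutation matrices acting on $\mathbb C^X$. Then
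$$\Sigma:=\sum_{x\in X}\sigma_x=\sum_{d=0}^{p-1}a_dt^d .$$
Since $\zeta=e^{2\pi i/p}$ is an eigenvalue of $t$, the number $\kappa=\sum_d a_d\zeta^d$ is an eigenvalue of $\Sigma$. By (1), $\Sigma$ commutes with $G$, so its $\kappa$-eigenspace $W$ is $G$-invariant. The $\sigma_x$ are conjugate in $G$, so taking traces on $W$ gives
$$\kappa\dim W=p\operatorname{tr}(\sigma_0|_W).$$
As $\sigma_0$ fixes a point, $\sigma_0^m=1$. Hence $\kappa$ lies in $F=\mathbb Q(e^{2\pi i/m})$.

Since $p\nmid m$, we have $[F(\zeta):F]=\varphi(pm)/\varphi(m)=p-1$. Thus every $F$-linear relation among $1,\zeta,\dots,\zeta^{p-1}$ is a multiple of $1+\zeta+\dots+\zeta^{p-1}=0$. Applying this to
$$(a_0-\kappa)+a_1\zeta+\dots+a_{p-1}\zeta^{p-1}=0$$
gives $a_1=\dots=a_{p-1}$. This common value is positive, because some $\sigma_x$ is not the identity. Also $a_0\ge1$, because $\sigma_z(z)=z$. Since $\sum_d a_d=p$, every $a_d$ equals $1$.

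**Step 2. A minimal closed subset gives a subgroup $M$.**

Call $Y\subseteq X$ *closed* if $\sigma_x(y)\in Y$ for all $x,y\in Y$. Among the closed sets with at least two elements, choose a minimal one, $Y$. Put
$$k=|Y|,\qquad B=\langle\sigma_x:x\in Y\rangle .$$
The group $B$ preserves $Y$. Fix $y\in Y$. By Step 1, the $k$ points $\sigma_x(y)$ $(x\in Y)$ are distinct, so $B$ is transitive on $Y$. Let $Z$ be the kernel of this action. By (1), $Z$ is central in $B$.

By (1) again, the fixed points in $Y$ of any element of $B$ form a closed set. By minimality, a nonidentity element of $B/Z$ therefore fixes at most one point of $Y$. So the number of nonidentity elements of $B/Z$ that have a fixed point in $Y$ is
$$k\left(\frac{|B/Z|}{k}-1\right)=|B/Z|-k.$$
Consequently the set
$$M=Z\cup\{g\in B: g\text{ has no fixed point in }Y\}$$
consists of exactly $k$ cosets of $Z$.

By Step 1, $M$ contains $\sigma_x\sigma_{x'}^{-1}$ for all $x,x'\in Y$. The $k$ elements $\sigma_x\sigma_y^{-1}$ $(x\in Y)$ are distinct modulo $Z$, since they send $y$ to distinct points. Hence
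$$M=\bigcup_{x\in Y}\sigma_x\sigma_y^{-1}Z.\tag{2}$$
Since $(\sigma_x\sigma_y^{-1})(\sigma_{x'}\sigma_y^{-1})^{-1}=\sigma_x\sigma_{x'}^{-1}\in M$, the set $M$ is a subgroup. It is normal in $B$ by its definition, and $|M:Z|=k$.

**Step 3. We have $Y=X$ and $M=\langle t\rangle$.**

Let $r$ be a prime dividing $k$, and let $R$ be a Sylow $r$-subgroup of $M$. Then $\sigma_yR\sigma_y^{-1}$ is also a Sylow $r$-subgroup of $M$. By Sylow's theorem, some element of $M\sigma_y$ normalises $R$. By (2) and the centrality of $Z$, it follows that $\sigma_x$ normalises $R$ for some $x\in Y$.

As $r$ divides $|M:Z|$, there is some $g\in R\setminus Z$. By the definition of $M$, we have $g(x)\ne x$. Now
$$\sigma_{g(x)}\sigma_x^{-1}=g\cdot\sigma_xg^{-1}\sigma_x^{-1}\in R .$$
This permutation has $r$-power order, and by Step 1 it has no fixed point in the whole of $X$. All its cycle lengths are therefore divisible by $r$, so $r=p$.

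Thus $k=p$, $Y=X$ and $Z=1$. So $M=\{\sigma_x\sigma_{x'}^{-1}:x,x'\in X\}$ has order $p$, and it is normal in $G$ by (1). It is therefore the only Sylow $p$-subgroup of $G$, which means that $M=\langle t\rangle$. By (P1), $G$ consists of affine maps. ∎

## 3. Two families of permutations attached to a solution

Let $(X,S)$ be any solution. Define maps $\sigma_u:X\to X$ by writing
$$S(x,y)=\big(u,\ \lambda_u^{-1}\sigma_u(x)\big),\qquad\text{where } u=\lambda_x(y).\tag{3}$$
In the coordinates $(x,u)=(x,\lambda_x(y))$ on $X^2$, the bijection $S$ becomes $(x,u)\mapsto(u,\sigma_u(x))$. So each $\sigma_u$ is a permutation. Put
$$G=\langle\lambda_x,\sigma_x:x\in X\rangle\le\operatorname{Sym}(X).$$
Comparing first components in the braid relation gives
$$\lambda_x\lambda_y=\lambda_u\lambda_v\qquad\text{whenever }S(x,y)=(u,v).\tag{4}$$

**Lemma 1.** *The permutations $\sigma_x$ satisfy (1). If the solution is indecomposable, then $G$ is transitive.*

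*Proof.* Use the coordinates $(x,u,w)=(x,\lambda_x(y),\lambda_x\lambda_y(z))$ on $X^3$, and write $\sigma^x_w=\lambda_x\sigma_{\lambda_x^{-1}(w)}\lambda_x^{-1}$. By (3) and (4), in these coordinates
$$S_1(x,u,w)=(u,\sigma_u(x),w),\qquad S_2(x,u,w)=(x,w,\sigma_w^x(u)).$$
With $u'=\sigma^x_w(u)$, we obtain
$$
\begin{aligned}
S_1S_2S_1(x,u,w)&=\big(w,\ \sigma_w(u),\ \sigma^u_w\sigma_u(x)\big),\\
S_2S_1S_2(x,u,w)&=\big(w,\ u',\ \sigma^w_{u'}\sigma_w(x)\big).
\end{aligned}
$$
The second components give $\sigma^x_w=\sigma_w$ for all $x,w$, which is (1) for $g=\lambda_x$. The third components then give $\sigma_w\sigma_u=\sigma_{\sigma_w(u)}\sigma_w$, which is (1) for $g=\sigma_w$. So (1) holds for all $g\in G$.

By (3), every $G$-invariant set $Y$ satisfies $S(Y^2)\subseteq Y^2$. If $G$ were intransitive, an orbit and its complement would therefore decompose the solution. ∎

Next, for $g\in G$ and $u\in X$, define maps $L_g,T_u:G\to G$ by
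$$L_g(f)=gf,\qquad T_u(f)=f\,\lambda_{f^{-1}(u)}.$$
Note that $T_u(1)=\lambda_u$.

**Lemma 2.** *Each $T_u$ is a permutation of the set $G$, and*
$$L_gT_xL_g^{-1}=T_{g(x)},\qquad T_uT_xT_u^{-1}=T_{\sigma_u(x)}.\tag{5}$$

*Proof.* Suppose that $T_u(f)=f'$. Put $x=f^{-1}(u)$ and $y=f'^{-1}(u)$, so that $f'=f\lambda_x$ and $\lambda_x(y)=x$. By (3) and (1),
$$\rho_y(x)=\lambda_x^{-1}\sigma_x\lambda_x(y)=\sigma_y(y).$$
So $f'$ determines $y$, then $x=\rho_y^{-1}\sigma_y(y)$, and then $f=f'\lambda_x^{-1}$. Thus $T_u$ is injective, hence bijective.

The first rule in (5) is immediate from the definitions. For the second, given $x$ and $u$, put $y=\lambda_x^{-1}(u)$ and $v=\lambda_u^{-1}\sigma_u(x)$. By (3) and (4),
$$T_uT_x(1)=\lambda_x\lambda_y=\lambda_u\lambda_v=T_{\sigma_u(x)}T_u(1).$$
Apply this with $g^{-1}(u),g^{-1}(x)$ in place of $u,x$, and multiply on the left by $g$. By the first rule and (1), the result is $T_uT_x(g)=T_{\sigma_u(x)}T_u(g)$. ∎

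## 4. Proof of the Theorem

Let $(X,S)$ be indecomposable, with $|X|=p$. By Lemma 1, $G$ is transitive, so the conventions of Section 1 apply. By (1), the equivalence relation $\sigma_x=\sigma_y$ on $X$ is $G$-invariant. By (P2), the $\sigma_x$ are either all equal or pairwise distinct.

### Case 1: all the $\sigma_x$ equal one permutation $\sigma$

By (1), $\sigma$ is central in $G$. We claim that $T_u$ does not depend on $u$.

Suppose first that $\sigma\ne1$. Then $\langle\sigma\rangle$ is transitive by (P2). Taking $x=u$ in (5) gives $T_u=T_{\sigma(u)}$, and the claim follows.

Suppose now that $\sigma=1$, which is the involutive case. By (5), the group $A=\langle T_u:u\in X\rangle$ is abelian and is normalised by every $L_g$. It is transitive on $G$, because $T_{f(x)}(f)=f\lambda_x$ and the $\lambda_x$ generate $G$. A transitive abelian permutation group is regular, so $|A|=|G|=pm$. Hence
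$$D=\{a\in A:a^m=1\}$$
is a characteristic subgroup of $A$ of order $m$. It has $p$ orbits on $G$, and $A/D$ permutes them regularly.

Conjugation by $L_t$ acts trivially on $A/D$, since $L_t^p=1$ and $|\operatorname{Aut}(A/D)|=p-1$. By (5), all the $T_u$ therefore lie in one coset of $D$, and this coset generates $A/D$. So they all induce the same $p$-cycle $\tau$ on the set of $D$-orbits.

The maps $L_g$ also permute the $D$-orbits transitively, and by (5) the induced permutations commute with $\tau$. By (P1), applied to $\tau$, this action is a homomorphism of $G$ onto $\langle\tau\rangle$. Its kernel is a normal subgroup of order $m$, so $m=1$ by (P2). Thus $D=1$, which proves the claim.

It follows that $\lambda_u=T_u(1)$ is a single permutation $\lambda$. The group $G=\langle\lambda,\sigma\rangle$ is then abelian, so it consists of translations by (P1). By (3),
$$S(x,y)=(\lambda(y),\lambda^{-1}\sigma(x))=(y+h_1,\ x+h_2).$$
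Here $(h_1,h_2)\ne(0,0)$ because $G\ne1$. This is family 3.

### Case 2: the $\sigma_x$ are pairwise distinct

By the Proposition, $G$ consists of affine maps and $\sigma_0(x)=Kx$ for some $K\in\mathbb F_p^*$. Conjugating by $t^u$ gives
$$\sigma_u(x)=Kx+(1-K)u,$$
and $K\ne1$ because the $\sigma_u$ are distinct.

Put $n=T_1T_0^{-1}$. By (5),
$$nT_xn^{-1}=T_{\sigma_1\sigma_0^{-1}(x)}=T_{x+1-K}.$$
Conjugate the equation $n=T_1T_0^{-1}$ by the powers of $n$. Since $1-K\ne0$, this gives $n=T_{x+1}T_x^{-1}$ for every $x\in\mathbb F_p$. Therefore
$$T_x=n^xT_0,\qquad n^p=1,\qquad L_gnL_g^{-1}=T_{g(1)}T_{g(0)}^{-1}=n^{g(1)-g(0)}.$$
In particular, every $L_g$ normalises $\langle n\rangle$, and $L_t$ commutes with $n$.

Let $H\subseteq G$ be the $\langle n\rangle$-orbit of the identity. Since $L_g$ normalises $\langle n\rangle$, the orbit of any $g\in G$ is $gH$. For $g\in H$ this says that $gH=H$, so $H$ is a subgroup. Its order is $1$ or $p$, so it lies in the normal Sylow subgroup $\langle t\rangle$. Hence
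$$n(\lambda_0)\in\lambda_0\langle t\rangle=\langle t\rangle\lambda_0,$$
say $n(\lambda_0)=t^c\lambda_0$. As $n$ commutes with $L_t$,
$$\lambda_x=T_x(1)=n^x(\lambda_0)=t^{cx}\lambda_0 .$$

Write $\lambda_0(y)=by+h$, with $b\ne0$. By (3), $S(x,y)=(u,v)$ is given by
$$u=cx+by+h,\qquad bv=Kx+(1-K-c)u-h.\tag{6}$$
So $S$ is affine.

It remains to identify the family. Equation (4) now reads $c(x+by)=c(u+bv)$. By (6), this is
$$c\,(1-K-c)(x-u)=0\qquad\text{for all }x,u\in\mathbb F_p.$$
So $c=1-K$ or $c=0$. Put $q_1=b^{-1}$ and $q_2=Kb^{-1}$, which are distinct and nonzero. Then (6) is family 1 if $c=1-K$, and family 2 if $c=0$. ∎

## Sources of the ideas

The comparison of two cyclotomic fields in Step 1 is modelled on Burnside's treatment of groups of prime degree [Bu]. Step 2 uses the classical count for Frobenius groups, but (2) makes Frobenius's theorem unnecessary. In quandle terminology, $Y$ is a minimal latin subquandle. Such quandles have been studied before: see [Bo], and the survey [St] for Galkin's earlier work. Step 3 begins with the Frattini argument.

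The maps $\sigma_u$ form the derived solution, and Lemma 1 is known [So, EGS]. The $T_u$ are a concrete form of the translations given by the bijective cocycle of [ESS, LYZ, So]. Their injectivity amounts to the known injectivity of $x\mapsto\lambda_x^{-1}(x)$ (see [ESS, CJKV]). Splitting off the part of $A$ of order prime to $p$ follows the idea of [ESS]. Conjugating $n$ by its own powers is adapted from [EGS, Section 3].
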